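# List colouring with a bounded palette: the problems of Král'–Sgall and Kang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král' and Sgall asked whether for every $k$ there is an $\ell$ such that every graph colourable from all $k$-lists drawn from $\ell$ colours is $(k+1)$-choosable. We show that the answer is no for every $k\ge 10$. We also show that, however large $\ell$ is, the choice number of such a graph can exceed $k$ by an amount linear in $k$. The same holds for colourings with any fixed defect. The best previous excess valid for all $\ell$ was $1$, due to Král' and Sgall for proper colourings and to Ma, Xu and Zhu for defective colourings. Finally, we settle the last open case, $k=2$, of a question of Kang.

## 1. Introduction

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A colouring is *$d$-defective* if every vertex has at most $d$ neighbours of its own colour. For a function $f$ on $V(G)$, the graph $G$ is *$d$-defective $f$-choosable* if it has a $d$-defective colouring from every list assignment $L$ with $|L(v)|\ge f(v)$ for all $v$. Let $\operatorname{ch}_d(G)$ be the least constant $f$ for which this holds.

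The graph $G$ is *$(k,d,\ell)$-choosable* if it has a $d$-defective colouring from every list assignment with $|L(v)|\ge k$ for all $v$ and $|\bigcup_v L(v)|\le \ell$. Define
$$C_d(k)=\inf_{\ell\ge k}\ \sup\{\operatorname{ch}_d(G): G\text{ is }(k,d,\ell)\text{-choosable}\}.$$
This is the best bound on $\operatorname{ch}_d$ that can be certified by testing $k$-lists from a palette whose size does not depend on the graph.

### Previous results

- Král' and Sgall [7] proved that for all $\ell\ge k\ge3$ some $(k,0,\ell)$-choosable graph is not $(k,0,\ell+1)$-choosable. Hence $C_0(k)\ge k+1$ for $k\ge3$. They also proved that $C_0(k)$ is finite and that $C_0(2)=2$.
- Kang [5] asked whether there is an $\ell_{k,d}$ such that every $(k,d,\ell_{k,d})$-choosable graph is $d$-defective $k$-choosable.
- Ma, Xu and Zhu [8] answered Kang's question negatively for $k\ge3$, by extending the construction of [7] to every $d$. Hence $C_d(k)\ge k+1$ for $k\ge 3$. They left the case $k=2$, $d\ge1$ open.
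- Bonamy and Kang [1] proved upper bounds that give $C_0(k)\le(2+o(1))^k$. They also constructed $(k,0,\ell)$-choosable graphs with superpolynomial choice number when $\ell=o(k^2/\ln k)$. Their construction gives only $k+1$ once $\ell\ge k^2$.

Král' and Sgall posed the following problem, which is restated as open in both [1] and [8].

> **Problem.** Is it true that for each $k\ge3$ there is an $\ell$ such that every $(k,0,\ell)$-choosable graph is $(k+1)$-choosable? Equivalently, is $C_0(k)=k+1$?

To my knowledge, no lower bound better than $C_d(k)\ge k+1$ was known for any $k$ and $d$.

### New results

The first theorem answers the problem in the negative.

**Theorem 1.** *For all $\ell\ge k\ge10$ there is a $(k,0,\ell)$-choosable graph that is not $(k+1)$-choosable.*

The second replaces the excess $1$ of [7, 8] by a linear one, for every defect.

**Theorem 2.** *Let $d\ge0$, $g\ge1$ and $\ell\ge k\ge 13000(d+1)^7g$ be integers. There is a $(k,d,\ell)$-choosable graph that is not $d$-defective $(k+g)$-choosable.*

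Together with the known bound $k+1$, this gives
$$C_d(k)>\Bigl(1+\frac1{13000(d+1)^7}\Bigr)k\qquad\text{for all }k\ge3,\ d\ge0.$$
So the answer to the problem remains negative when $k+1$ is replaced by any function $k+o(k)$. The constant has not been optimised.

Unlike in [7, 8], the bad list assignments in Theorems 1 and 2 use more than $\ell+1$ colours. This is unavoidable: deleting $g$ colours from the palette shows that every $(k,d,\ell)$-choosable graph is $(k+g,d,\ell+g)$-choosable.

The third theorem extends the theorem of Ma, Xu and Zhu, in its exact form, to the case they left open.

**Theorem 3.** *For all $d\ge1$ and $\ell\ge2$ there is a $(2,d,\ell)$-choosable graph that is not $(2,d,\ell+1)$-choosable.*

With [7, 8] and the trivial case $k=1$, this completes the answer to Kang's question: $\ell_{k,d}$ exists if and only if $k=1$ or $(k,d)=(2,0)$.

The only outside results used in the proofs are Hall's theorem and the 2-choosability of the 4-cycle [2].

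## 2. A transfer lemma

Theorems 1 and 2 both come from a graph with two properties. It is not choosable when every list gets $g$ extra colours. It becomes choosable when the lists are enlarged by a greater amount in any one of many disjoint zones.

The next lemma turns such a graph into the example we need. It combines the pigeonhole idea of [7] with the standard device of attaching a gadget for each colouring of an independent set (see, for example, [4]).

**Lemma 4.** *Fix $k\ge2$, $g\ge0$ and $d\ge0$. Suppose that for every $h\ge1$ there are a graph $H$, a function $f:V(H)\to[k]$ and disjoint sets $Z_1,\dots,Z_h\subseteq V(H)$ such that:*

*(i) $H$ is not $d$-defective $(f+g)$-choosable;*

*(ii) for each $z\in[h]$, $H$ is $d$-defective $f_z$-choosable, where $f_z=k-1$ on $Z_z$ and $f_z=f$ elsewhere.*

*Then for every $\ell\ge k$ there is a $(k,d,\ell)$-choosable graph that is not $d$-defective $(k+g)$-choosable.*

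**Proof.** Let $U$ be an independent set of $k\ell$ vertices, and let $U_1,\dots,U_h$ be its $k$-subsets. Take $H,f,Z_1,\dots,Z_h$ for this $h$. For each $v\in V(H)$ choose $N_v\subseteq U$ of size $k-f(v)$, with $N_v\subseteq U_z$ if $v\in Z_z$. Let $L_0$ be a list assignment witnessing (i).

Give the vertices of $U$ pairwise disjoint lists, each of $k+g$ colours not used by $L_0$. For each colouring $\psi$ of $U$ from these lists, take $d|U|+1$ new copies of $H$. In every copy, join each $v$ to $N_v$. This defines $G$.

In the copies belonging to $\psi$, give $v$ the list $L_0(v)\cup\psi(N_v)$, which has at least $k+g$ colours. Suppose $G$ has a $d$-defective colouring from these lists, and let $\psi$ be its restriction to $U$. At most $d|U|$ monochromatic edges meet $U$, so some copy belonging to $\psi$ meets none of these edges. That copy is coloured from $L_0$, a contradiction.

Now take any lists of size at least $k$ from a palette of $\ell$ colours. Colour $U$ arbitrarily from its lists. Some $U_z$ is monochromatic. In every copy of $H$, delete from the list of $v$ the colours used on $N_v$. At least $f_z(v)$ colours remain, so (ii) completes the colouring. ∎

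## 3. Proof of Theorem 1

We apply Lemma 4 with $d=0$, $g=1$ and $k\ge10$. The construction is in the spirit of unsatisfiable formulas with few occurrences per variable built from binary trees, as in [3].

**The graph.** Take the complete binary tree of depth $n=2h+1$, with the root at depth $0$. Write $v^-$ for the parent of a node $v$, and $v0,v1$ for its children. The nodes will also serve as colours.

For each node $v$ take a clique $Q_v$ on nine vertices: two *upper ports* $a_v,b_v$, two *lower ports* $a'_v,b'_v$, and five *plain* vertices. Define sets of *extra colours* by
$$E(a_v)=\{v,v^-\},\quad E(b_v)=\{v\}\qquad\text{if $v$ has depth at least }2,$$
$$E(a'_v)=\{v0,v1\},\quad E(b'_v)=\{v0\}\qquad\text{if $v$ is not a leaf}.$$
In all other cases let $E(x)=\varnothing$. Join an upper port $x$ to a lower port $y$ by a *cross edge* whenever $E(x)\cap E(y)\ne\varnothing$. This defines $H$.

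Put $f(x)=7+|E(x)|\le 9$. For $z\in[h]$, let $Z_z$ be the set of plain vertices at depths $2z$ and $2z+1$.

A node $w$ is an extra colour of at most four upper ports, namely $a_w,b_w,a_{w0},a_{w1}$. It is an extra colour of at most two lower ports, namely $a'_{w^-},b'_{w^-}$. Therefore:

- the vertices $a'_v,b'_v,a_v,b_v$ lie on at most $8,4,4,2$ cross edges, respectively;
- every cross edge joins an upper port at some depth $j$ to a lower port at depth $j-1$ or $j-2$.

**Condition (i).** Let $P$ be a set of eight further colours, and give each $x$ the list $P\cup E(x)$, of size $f(x)+1$. Suppose there is a proper colouring from these lists. Every $Q_v$ has nine vertices, so it uses an extra colour.

Call a node $w$ *marked* if some lower port has colour $w$. Because of the cross edges, no upper port has a marked colour.

The upper ports at depths $0$ and $1$ have no extra colours. So the root has a marked child, which in turn has a marked child. Hence we may choose a deepest node $v$ such that $v$ and $v^-$ are both marked. The upper ports of $Q_v$ cannot use their extra colours, so a lower port of $Q_v$ uses one. Then $v$ has a marked child, contradicting the choice of $v$.

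**Condition (ii).** Fix $z$. We colour greedily, one clique at a time, in three stages. The table gives the order within each clique, an upper bound on the number of previously coloured neighbours of each vertex, and a lower bound on its list size.

| Stage | Depths, in order | Order in the clique | Coloured neighbours | List sizes |
|---|---|---|---|---|
| 1 | $n$ down to $2z+2$ | $a',\ b',$ plain, $b,\ a$ | $8,5,6,7,8$ | $9,8,7,8,9$ |
| 2 | $0$ up to $2z-1$ | $a,\ b,$ plain, $b',\ a'$ | $4,3,6,7,8$ | $7,7,7,8,9$ |
| 3 | $2z$ and $2z+1$ | $a',\ b',\ a,\ b,$ plain | $8,5,6,5,8$ | $9,8,7,7,k-1$ |

In Stage 1, an upper port is coloured before all its cross neighbours. In Stage 2 the same is true of a lower port, since its cross neighbours are deeper than it is and have depth at most $2z+1$. In every other entry all cross neighbours have been counted.

The lower ports of a leaf are the only exception to the table. They have lists of size $7$ and at most one previously coloured neighbour.

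Since $k-1\ge9$, a colour is always available. Thus (ii) holds, and Theorem 1 follows from Lemma 4. ∎

## 4. Proof of Theorem 2

Put
$$D=d+1,\qquad r=8D^2,\qquad N=32D^2g,\qquad q=rN,\qquad f=6rDq.$$
Then
$$f+2q+1=12288D^7g+512D^4g+1\le k. \tag{1}$$
We apply Lemma 4 with the constant function $f$.

The graph $H$ will be a long chain of layers, each arranged in rows and columns. A layer can save colours on its left by repeating colours along rows, or on its right by repeating colours along columns. The two ends of the chain demand opposite behaviour. An expansion property prevents a transition between the two, even with $g$ spare colours.

### 4.1 The construction

Take $q$ *rows* and $q$ *columns*. Divide the rows into $r$ groups of size $N$, and do the same for the columns.

**Lemma 5.** *There is a bipartite graph $F$ between the rows and the columns such that:*

*(a) the edges between any row group and any column group form a perfect matching;*

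*(b) there is an edge between any set of at least $3q/8$ rows and any set of at least $3q/8$ columns.*

**Proof.** Choose the $r^2$ matchings independently and uniformly at random. Fix a set $R$ of $3q/8$ rows and a set $C$ of $3q/8$ columns. Let $\alpha_i$ be the number of rows of $R$ in group $i$, and $\beta_j$ the number of columns of $C$ in group $j$. The probability that no edge joins $R$ to $C$ is at most
$$\prod_{i,j}\Bigl(1-\frac{\beta_j}N\Bigr)^{\alpha_i}=\Bigl(\prod_j\Bigl(1-\frac{\beta_j}N\Bigr)\Bigr)^{3q/8}\le\Bigl(\frac58\Bigr)^{3rq/8}\le\Bigl(\frac{125}{512}\Bigr)^q<4^{-q}.$$
Here we used the AM–GM inequality and $r\ge8$. There are at most $4^q$ pairs $(R,C)$, so some choice of matchings satisfies (b). ∎

Let $X=E(F)$, and call its members *elements*. Each element lies in one row and one column, namely its two ends. Each row and each column contains $r$ elements, and $|X|=rq$.

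Let $A_i$ be the set of elements whose row is in group $i$. Let $B_i$ be the set of elements whose column is in group $i$. Both sets have size $q$.

Define a graph on $X$ as follows. Two elements are adjacent if they share neither a row nor a column, and at least one of these conditions holds:

- they lie in the same $A_i$;
- they lie in the same $B_i$;
- some element shares its row with one of them and its column with the other.

By Lemma 5(a), $A_i$ induces a complete multipartite graph whose parts are its $N$ rows. Likewise, $B_i$ induces a complete multipartite graph whose parts are its $N$ columns. The third condition gives each element at most $2r^2\le q$ neighbours.

Let $n=2h+1$, and take disjoint copies $X_1,\dots,X_n$ of this graph. Write $A_{t,i},B_{t,i}$ for the copies of $A_i,B_i$ in $X_t$, and put $B_{0,i}=A_{n+1,i}=\varnothing$. For each $0\le t\le n$ and $i\in[r]$:

- join $B_{t,i}$ completely to $A_{t+1,i}$, and put $Y_{t,i}=B_{t,i}\cup A_{t+1,i}$;
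- add a new clique $K_{t,i}$, completely joined to $Y_{t,i}$, whose size is determined by
$$|K_{t,i}|+|Y_{t,i}|=D(f-N)+q. \tag{2}$$

This defines $H$. We call $t$ the *level* of $K_{t,i}$. For $z\in[h]$, let $Z_z$ be the union of the cliques of levels $2z-1$ and $2z$.

Each $Y_{t,i}$ induces a complete multipartite graph. Its parts are the columns of $B_{t,i}$ and the rows of $A_{t+1,i}$. Each element of $X_t$ is joined to one clique of level $t-1$, its *left clique*, and to one of level $t$, its *right clique*. The rules of the construction are symmetric under reversing the chain and exchanging rows with columns.

### 4.2 Condition (i)

**Lemma 6.** *$H$ has no $d$-defective colouring with $f+g$ colours.*

**Proof.** Suppose it has one. For a vertex set $S$, write $S_c$ for its vertices of colour $c$.

*Step 1: some layer saves a lot on both sides.* Consider $K=K_{t,i}$ and $Y=Y_{t,i}$. Say that an element of $Y_c$ *saves* $\max(0,1-D/|Y_c|)$ at $K$.

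For every colour $c$ we have $|K_c|+\min(|Y_c|,D)\le D$. This is clear if $K_c=\varnothing$, and otherwise follows from the defect bound at a vertex of $K_c$. By (2), the total saving at $K$ is therefore
$$|Y|-\sum_c\min(|Y_c|,D)\ \ge\ |Y|+|K|-D(f+g)=q-DN-Dg.$$
Summing over $i$, the total saving at each level is at least
$$2\Theta:=(r-D)q-rDg>0.$$

Let $\lambda_t$ and $\rho_t$ be the total savings of the elements of $X_t$ at their left and right cliques, respectively. Then
$$\lambda_1\ge2\Theta,\qquad \rho_t+\lambda_{t+1}\ge2\Theta\quad(1\le t<n),\qquad \rho_n\ge2\Theta.$$
Fix the least $t$ with $\rho_t\ge\Theta$. For this $t$,
$$\lambda_t\ge\Theta\quad\text{and}\quad\rho_t\ge\Theta. \tag{3}$$

*Step 2: bounds on the savings.* Call $x\in X_t$ *row-heavy* if at least $D+1$ elements of its row in $X_t$, including $x$, have the colour of $x$. Define *column-heavy* in the same way. Call $x$ *light* if it is neither.

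Let $x$ be row-heavy, with colour $c$. Let $Y$ and $Y'$ be the sets of elements joined to its left and right cliques.

Every element of $Y$ outside the row of $x$ is adjacent to that whole row, so it cannot have colour $c$. Thus $Y_c$ lies in the row of $x$, and its elements together save $|Y_c|-D$ on the left.

Every other element of the column of $x$ is adjacent to all other elements of the row of $x$, by the third adjacency condition. At least $D$ of those have colour $c$. So $x$ is the only element of colour $c$ in its column; in particular, it is not column-heavy. All elements of $Y'$ outside this column are adjacent to $x$. Hence $|Y'_c|\le D$, and $x$ saves nothing on the right.

The symmetric statements hold for column-heavy elements.

If $x$ is light, its colour appears at most $D+d=2D-1$ times in each of $Y$ and $Y'$. So on each side it saves at most
$$\frac{D-1}{2D-1}\le\frac12-\frac1{4D}.$$

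Let $a$ be the number of rows of $X_t$ containing a row-heavy element. Let $b$ be the number of columns containing a column-heavy element, and let $\mu$ be the number of light elements. We have shown that
$$\lambda_t\le(r-D)a+\frac\mu2,\qquad \rho_t\le(r-D)b+\frac\mu2, \tag{4}$$
$$\lambda_t+\rho_t\le rq-D(a+b)-\frac{\mu}{2D}. \tag{5}$$

*Step 3: contradiction with expansion.* From (3) and (5),
$$D(a+b-q)+\frac\mu{2D}\le rDg. \tag{6}$$
In particular, $a+b\le q+rg$.

Counting elements gives $rq\le r(a+b)+\mu$. Thus $D(a+b-q)\ge-D\mu/r=-\mu/(8D)$, and (6) yields
$$\mu\le\tfrac83D^2rg.$$
By (3), (4) and $r-D\ge7D^2$,
$$\min(a,b)\ge\frac q2-\frac{rDg+\mu}{2(r-D)}\ge\frac q2-\frac{rg}3.$$
It follows that $\max(a,b)\le q/2+4rg/3$, and so
$$\max(a,b)+\mu\le\frac q2+4D^2rg=\frac{5q}8.$$

Hence at least $3q/8$ rows contain neither a row-heavy nor a light element. Also, at least $3q/8$ columns contain no column-heavy element. By Lemma 5(b), some element lies in such a row and such a column. It is neither row-heavy, column-heavy nor light, a contradiction. ∎

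### 4.3 Condition (ii)

The next lemma colours one clique together with the elements on its right. It is a defective variant of Ohba's observation [9] that joining a graph to a large clique makes its choice number equal to its chromatic number. The use of Hall's theorem is in the spirit of Kierstead [6].

**Lemma 7.** *Let $0\le t<n$ and $i\in[r]$, and put $K=K_{t,i}$, $W=B_{t,i}$ and $A=A_{t+1,i}$. Suppose that $H$ is partially coloured, with $W$ coloured and $K\cup A$ uncoloured. Suppose also that each element of $A$ has at most $3q$ coloured neighbours. Then $K\cup A$ can be coloured from any lists $L$ of size at least $f$ so that:*

*(a) no element of $A$ has the same colour as a coloured neighbour;*

*(b) every colour used on $K$ appears at most $D$ times on $K\cup W$.*

**Proof.** Give each colour $c$ the capacity $\operatorname{cap}(c)=\max(0,D-|W_c|)$, and extend $\operatorname{cap}$ additively to sets of colours. Condition (b) says that each $c$ is used at most $\operatorname{cap}(c)$ times on $K$.

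By (2), $|K|+|W|=D(f-N)$. Therefore
$$\operatorname{cap}(L(v))\ge Df-|W|=|K|+DN\qquad\text{for all }v\in K. \tag{7}$$

For $x\in A$, let $L'(x)$ be $L(x)$ with the colours of the coloured neighbours of $x$ removed. Then $|L'(x)|\ge f-3q$. Every colour of $L'(x)$ has capacity $D$, because $x$ is joined to all of $W$.

Write $L(T)=\bigcup_{v\in T}L(v)$. Choose a nonempty $T\subseteq K$ minimising
$$\sigma(T)=\operatorname{cap}(L(T))-|T|.$$
Below, Hall's theorem is applied with $\operatorname{cap}(c)$ copies of each colour $c$.

*Case 1: $\sigma(T)\ge Dq$.* Give the $q$ elements of $A$ distinct colours from their lists $L'$. Delete these colours from the lists of $K$. Every subset $T'$ of $K$ still has total capacity at least $|T'|$ in the union of its lists, so Hall's theorem colours $K$.

*Case 2: $\sigma(T)<Dq$.* By (7), $|K\setminus T|<Dq$. For $T'\subseteq K\setminus T$, the inequality $\sigma(T\cup T')\ge\sigma(T)$ gives
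$$\operatorname{cap}\bigl(L(T')\setminus L(T)\bigr)\ge|T'|.$$
So Hall's theorem colours $K\setminus T$ within the capacities, using only colours outside $L(T)$.

Next, for as long as possible, give an uncoloured $x\in A$ a colour of $L'(x)\setminus L(T)$ not yet used on $K\cup A$. When this process stops, at most $(D+1)q$ colours have been used on $K\cup A$.

Let $P$ be the set of colours of $L(T)$ that have capacity $D$. Since $D|P|<|T|+Dq\le D(f+q)$, we have $|P|<f+q$. Every uncoloured $x\in A$ satisfies
$$|L'(x)\cap P|\ge f-(D+4)q,\qquad\text{and hence}\qquad|P\setminus L'(x)|\le(D+5)q.$$

Consider a row of $A$ that still has uncoloured elements. There are at most $r$ of them, so the number of colours of $P$ common to their lists $L'$ is at least
$$f-(D+4)q-(r-1)(D+5)q=f-r(D+5)q+q\ge q\ge N.$$
We can therefore finish each such row with a single colour of $P$, using different colours for different rows.

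Delete these at most $N$ colours from the lists of $T$. By (7), each of these lists retains capacity at least $|K|\ge|T|$. So $T$ can be coloured greedily within the capacities.

In both cases, different rows of $A$ receive disjoint sets of colours, and none of these colours is used on $K$. Thus (a) and (b) hold. ∎

Now fix $z\in[h]$ and lists of size at least $f_z$. Put $\tau=2z$, and colour $H$ in four steps.

1. For $t=0,1,\dots,\tau-2$ in turn, apply Lemma 7 for $i=1,\dots,r$. At each application, an element of $A_{t+1,i}$ has at most $q$ coloured neighbours in the preceding layer, at most $2q$ in $X_{t+1}\setminus A_{t+1,i}$, and no others. This colours $X_1,\dots,X_{\tau-1}$ and the cliques of levels at most $\tau-2$.
2. Do the same from the other end, exchanging rows and columns. This colours $X_n,\dots,X_{\tau+1}$ and the cliques of levels at least $\tau+1$. No edge joins these vertices to those of Step 1.
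3. Colour $X_\tau$ greedily, avoiding the colours of all coloured neighbours. This is possible because each element has at most $5q<f$ neighbouring elements, and its two cliques are still uncoloured.
4. The remaining cliques form $Z_z$. By (1), their lists have at least $f+2q$ colours. For each such $K_{t,i}$, delete the colours used on $Y_{t,i}$ from its lists, leaving at least $f$ colours in each. Since $|K_{t,i}|\le Df$, we can colour it greedily using each colour at most $D$ times.

No edge between two elements is monochromatic. An element can share its colour with at most one of its two cliques, namely one for which it belonged to $W$ in Lemma 7. By Lemma 7(b) and Step 4, the colouring is $d$-defective.

Thus (ii) holds. Lemma 6 gives (i), and Theorem 2 follows from Lemma 4. ∎

## 5. Proof of Theorem 3

### 5.1 A reduction

Let $B$ be a graph in which each vertex is declared *soft* or *rigid*. Call a colouring of $B$ *admissible* if its monochromatic edges form a matching that covers only soft vertices. Equivalently, each $v$ has at most $\kappa(v)$ neighbours of its own colour, where $\kappa(v)=1$ if $v$ is soft and $\kappa(v)=0$ if $v$ is rigid.

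**Lemma 8.** *For each $\ell\ge2$ there is such a graph $B$ with the following properties.*

*(a) Some assignment of 2-subsets of $[\ell+1]$ as lists has no admissible colouring.*

*(b) Every assignment of 2-subsets of $[\ell]$ as lists has an admissible colouring.*

We first deduce Theorem 3, using pendant cliques as in [8]. Form $G$ from $B$ by joining each $v\in V(B)$ to a new clique $Q_v$ on $2d+1-\kappa(v)$ vertices.

Take the lists $L$ from (a), and give every vertex of $Q_v$ the list $L(v)$. In a $d$-defective colouring, at most $d+1$ vertices of $Q_v$ receive the colour of $L(v)$ that is not used on $v$. So at least $d-\kappa(v)$ of them receive the colour of $v$. The restriction to $B$ would then be admissible, which is impossible. Hence $G$ is not $(2,d,\ell+1)$-choosable.

Now take any 2-lists on $G$ from $[\ell]$. Colour $B$ admissibly, using (b). Since $d\ge1$, each $Q_v$ has at least $d+1$ vertices. Give $d+1$ of them colours different from that of $v$.

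Colour the other $d-\kappa(v)$ vertices of $Q_v$ one at a time, each with a colour used at most $d$ times so far on $Q_v\cup\{v\}$. Its list contains such a colour, because at most $2d+1$ vertices of this clique are already coloured. Each colour then appears at most $d+1$ times on $Q_v\cup\{v\}$, and $v$ has at most $d-\kappa(v)$ neighbours of its own colour in $Q_v$. The colouring is $d$-defective, so $G$ is $(2,d,\ell)$-choosable.

### 5.2 Proof of Lemma 8

Let $n=\ell+1\ge3$ and $M=\binom n2$. List the pairs in $[n]$ as $i_p<j_p$ for $p\in[M]$. The graph $B$ consists of:

- a path $u_1w_1u_2w_2\cdots w_{n-1}u_n$;
- a path $a_0\,b_1x_1a_1\,b_2x_2a_2\cdots b_Mx_Ma_M$, called the *spine*;
- for each $p\in[M]$, new vertices $y_p,s_p,t_p,z_p$ and the two paths $x_py_ps_pt_p$ and $u_{i_p}t_pz_pu_{j_p}$;
- for each $v\in\{u_1,\dots,u_n,a_0,a_M\}$, a 4-cycle through $v$ and three new vertices, called the *pin* of $v$.

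The rigid vertices are $a_0,\dots,a_M$, the vertices $s_p$, and the new vertices of the pins. All other vertices are soft.

**Proof of (a).** Suppose a vertex $v$ with a pin has list $\{\alpha,\beta\}$. Choose a third colour $\gamma\in[n]$, and give the other vertices of the pin the lists $\{\beta,\alpha\},\{\alpha,\gamma\},\{\gamma,\beta\}$, in cyclic order. If $v$ had colour $\beta$, these rigid vertices would be forced to take the colours $\alpha,\gamma,\beta$, and the last would conflict with $v$. So these lists *pin $v$ to $\alpha$*.

Assign the lists as follows.

- Give $u_i$ any 2-subset of $[n]$ containing $i$, and pin it to $i$. Put $L(w_i)=\{i,i+1\}$.
- Give all spine vertices the list $\{1,2\}$. Let $\chi$ be the proper colouring of the spine from these lists with $\chi(a_0)=1$. Pin $a_0$ to $1$, and pin $a_M$ to $3-\chi(a_M)$.
- For each $p$, put $\alpha_p=\chi(b_p)$ and choose $\beta_p\in[n]\setminus\{\alpha_p,j_p\}$. Set
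$$L(y_p)=\{\alpha_p,\beta_p\},\qquad L(s_p)=\{\beta_p,j_p\},\qquad L(t_p)=L(z_p)=\{i_p,j_p\}.$$

Suppose $\varphi$ is an admissible colouring. It agrees with $\chi$ at $a_0$ but not at $a_M$. The first spine vertex at which they disagree has the same colour as its predecessor. Both vertices must be soft, so $\varphi(b_p)=\varphi(x_p)=\alpha_p$ for some $p$.

The vertex $x_p$ cannot have a second neighbour of its own colour, so $\varphi(y_p)=\beta_p$. Since $s_p$ is rigid, $\varphi(s_p)=j_p$, and then $\varphi(t_p)=i_p$. Now $u_{i_p}t_p$ is monochromatic, which forces $\varphi(z_p)=j_p$. So $z_pu_{j_p}$ is also monochromatic.

In addition, each of $w_1,\dots,w_{n-1}$ has the colour of one of its two neighbours. Thus at least $n+1$ monochromatic edges meet $\{u_1,\dots,u_n\}$. They cannot form a matching, a contradiction.

**Proof of (b).** The pins are disjoint 4-cycles, so we can colour them properly from their lists. There are only $n-1$ colours, so $u_{i_p}$ and $u_{j_p}$ receive the same colour for some $p$. Fix this $p$.

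We colour each remaining vertex differently from one specified neighbour that is already coloured. This is always possible with a list of size two.

1. Colour the spine forwards from $a_0$ as far as $b_p$, and backwards from $a_M$ as far as $x_p$. Each vertex avoids the colour of the preceding vertex in its sweep. On the spine, only $b_px_p$ can be monochromatic.
2. Colour $y_p,s_p,t_p$ in this order, avoiding the colours of $x_p,y_p,s_p$, respectively. Colour $z_p$ differently from $u_{j_p}$. Then $z_p$ and $u_{i_p}$ have different colours, so at most one of $u_{i_p}t_p$ and $t_pz_p$ is monochromatic.
3. For each $m\ne p$, colour $t_m,z_m,s_m,y_m$ in this order, avoiding the colours of $u_{i_m},u_{j_m},t_m,s_m$, respectively. Of the edges meeting these four vertices, only $t_mz_m$ and $x_my_m$ can be monochromatic.
4. For $i<i_p$, colour $w_i$ differently from $u_{i+1}$, so that only $w_iu_i$ can be monochromatic. For $i\ge i_p$, colour $w_i$ differently from $u_i$, so that only $w_iu_{i+1}$ can be monochromatic.

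The edges named in Step 4 form a matching that avoids $u_{i_p}$. Hence all the monochromatic edges together form a matching, and all their ends are soft. The colouring is admissible. This proves Lemma 8 and Theorem 3. ∎

## 6. Remaining questions

We do not know whether $C_0(k)=k+1$ for any $k$ with $3\le k\le9$. The order of growth of $C_0(k)$ also remains open. It now lies between $(1+c)k$, for an absolute constant $c>0$, and $(2+o(1))^k$.

## References

[1] M. Bonamy and R. J. Kang, List colouring with a bounded palette, *J. Graph Theory* 84 (2017), 93–103; arXiv:1507.03495.

[2] P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1980), 125–157.

[3] H. Gebauer, T. Szabó and G. Tardos, The local lemma is asymptotically tight for SAT, *J. ACM* 63 (2016).

[4] X. Hu and J. Li, Counterexamples to relaxed multiplication in list coloring, arXiv:2611.03151 (2026).

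[5] R. J. Kang, Improper choosability and Property B, *J. Graph Theory* 73 (2013), 342–353.

[6] H. A. Kierstead, On the choosability of complete multipartite graphs with part size three, *Discrete Math.* 211 (2000), 255–259.

[7] D. Král' and J. Sgall, Coloring graphs from lists with bounded size of their union, *J. Graph Theory* 49 (2005), 177–186.

[8] J. Ma, R. Xu and X. Zhu, On two problems of defective choosability of graphs, arXiv:2306.11995 (2023).

[9] K. Ohba, On chromatic-choosable graphs, *J. Graph Theory* 40 (2002), 130–135.
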